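\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\uh{\upharpoonright}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\MA}{\mathrm{MA}+\neg\mathrm{CH}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Chaitin's $\Omega$ has no degree invariant version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
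We prove that if $f$ is a degree invariant Borel function and $f(x)$ is Martin-L\"of random relative to $x$ on a cone, then, on a cone, $x\oplus f(x)$ does not compute $x'$. Under $\ZF+\DC+\AD$ this holds for every degree invariant function. So no function with the two basic properties of Chaitin's $\Omega$ is degree invariant, which answers a question of Yu in the Turing complete case. We also show that the rates of convergence of $\Omega^x$ define a cocycle on Turing equivalence whose values over every pointed set are dense.
\end{abstract}
\maketitle

\section{Introduction}

A function $f:2^\omega\to2^\omega$ is {\em degree invariant} if $x\equiv_Ty$ implies $f(x)\equiv_Tf(y)$. A {\em cone} is a set of the form $\{x\mid x\geq_Tx_0\}$, and a set is {\em cofinal} if it meets every cone. A perfect tree $S\subseteq2^{<\omega}$, or its set of paths $[S]$, is {\em pointed} if every path computes $S$.

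The first part of Martin's conjecture is the following statement.

\begin{conjecture}[Martin, see \cite{MSS}]\label{conj:martin}
Assume $\ZF+\DC+\AD$. If $f$ is degree invariant, then either the degree of $f(x)$ is constant on a cone, or $f(x)\geq_Tx$ on a cone.
\end{conjecture}

Slaman and Steel \cite{SS} proved it for uniformly invariant functions and for regressive functions, and Lutz and Siskind \cite{LS} for order preserving and for measure preserving functions. Recently Kjos-Hanssen, building on work of Steifer \cite{Steifer}, proved its analogue for Lebesgue measure (see Liu \cite{Liu}). The conjecture is open even for Borel functions.

The natural candidate for a counterexample is Chaitin's operator $x\mapsto\Omega^x_U$, where $U$ is a universal prefix-free oracle machine. It has two basic properties:
\begin{equation}\label{eq:omega}
f(x)\text{ is random relative to }x,\qquad x\oplus f(x)\geq_Tx'.
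\end{equation}
Downey, Hirschfeldt, Miller and Nies \cite{DHMN} showed that no $\Omega_U$ is degree invariant, and Yu \cite{Yu} showed that this remains true over every pointed set. Both proofs use the approximation of $\Omega_U^x$ from the left and a perturbation of the machine $U$. Yu then asked whether some other function could succeed.

\begin{question}[Yu {\cite[Question 4.1]{Yu}}]\label{q:yu}
Can there be a degree invariant Borel function $f$ so that $f(x)$ is random relative to $x$ for all $x$?
\end{question}

Our main result excludes every function satisfying \eqref{eq:omega}. No uniformity, monotonicity or approximation is assumed, and the randomness may be taken with respect to any fixed measure.

\begin{theorem}\label{thm:main}
Let $f$ be degree invariant, and assume either $\ZFC$ and that $f$ is Borel, or $\ZF+\DC+\AD$. Let $\nu$ be a Borel probability measure on $2^\omega$. If $f(x)$ is $\nu$-random relative to $x$ on a cone, then $x\oplus f(x)\not\geq_Tx'$ on a cone.
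\end{theorem}

We prove more in Theorem \ref{thm:trace}: $x\oplus f(x)$ does not even trace $x'$. We do not settle Question \ref{q:yu} for functions whose values are far from complete in this sense.

The idea is to apply $f$ to $w\oplus t$, where $t$ is a noisy copy of $\Omega^w$ which looks random to $w$. Under \eqref{eq:omega}, $f(w\oplus t)$ must supply the part of $\Omega^w$ that is missing from $t$, and must not repeat what is in $t$. The missing amount fluctuates with the noise, so $f$ has to notice when a block of $t$ is resampled. We show that degree invariance prevents this. Here $\Omega$ itself is the main tool, through the fibers of positive measure found in \cite{DHMN,Yu}.

In Section \ref{sec:unif} we prove a uniformization principle for $\Omega$. In Section \ref{sec:noise} we apply it to noisy copies. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:rate} we use the same noisy copies to study a cocycle that $\Omega$ defines on Turing equivalence.

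\subsection{Set theory}

Our reference is \cite{Jech}. We treat the two cases of Theorem \ref{thm:main} together. In the Borel case, the sets and functions in the hypotheses of our statements are Borel, except for the ideal in Theorem \ref{thm:talagrand}. In that case we also assume $\MA$ in Sections \ref{sec:unif} and \ref{sec:noise}, so that all $\boldsymbol\Sigma^1_2$ sets are measurable and have the Baire property. This assumption is removed by absoluteness in Section \ref{sec:main}. Under $\AD$ all sets have both properties.

\begin{theorem}[Martin, see {\cite[Lemma 3.5]{MSS}}]\label{thm:martin}
Every cofinal set has a pointed subset. In particular, a cofinal set closed under $\equiv_T$ contains a cone.
\end{theorem}

\begin{theorem}[Talagrand \cite{Tal}, see also {\cite[Section 4.1]{BJ}}]\label{thm:talagrand}
Let $\mathcal I$ be an ideal on $\omega$ which contains the finite sets, does not contain $\omega$, and has the Baire property. Then there is a partition of $\omega$ into finite intervals $J_1<J_2<\cdots$ so that no member of $\mathcal I$ includes infinitely many of them.
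\end{theorem}

\subsection{Recursion theory}

We fix an enumeration $\{\Phi_e\}_{e\in\omega}$ of the Turing functionals. For a perfect tree $S$, let $S(x)$ be the path which follows $x$ at the splitting nodes. If $S$ is pointed and $x\geq_TS$, then $S(x)\equiv_Tx$. Lebesgue measure is denoted by $\lambda$.

\begin{theorem}[Kjos-Hanssen, see {\cite[Theorem 1.2]{Liu}}]\label{thm:kh}
If $g$ is a degree invariant Borel function, then either the degree of $g(u)$ is $\lambda$-almost everywhere constant, or $g(u)\geq_Tu$ for $\lambda$-almost every $u$.
\end{theorem}

Under $\AD$ the same holds for every degree invariant $g$. Indeed, $g$ is Borel on a conull Borel set $Y$. Put $\tilde g(u)=g(\Phi_e^u)$ for the least $e$ with $u\equiv_T\Phi_e^u\in Y$, and $\tilde g(u)=0^\omega$ if there is no such $e$. Then apply the theorem to $\tilde g$.

We say that $y$ {\em traces} $z$ if for every function $F\leq_Tz$ there are uniformly $y$-r.e.\ sets $T_k$ with $|T_k|\leq k^3$ and $F(k)\in T_k$ for all $k\geq1$. This clearly holds if $y\geq_Tz$.

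\subsection{Algorithmic randomness theory}

Our reference is \cite{DH}. Random means Martin-L\"of random, with respect to $\lambda$ unless another measure is named. We speak of $\nu$-randomness relative to $x$ only when $x$ computes $\nu$. Let $\{\mathcal U_n^x\}_{n\in\omega}$ be the universal oracle test, so $\lambda(\mathcal U^x_n)\leq2^{-n}$. A {\em Solovay test} relative to $x$ is a uniformly $\Sigma^0_1(x)$ sequence of sets with summable measures. An $x$-random real lies in only finitely many of them.

We fix $U$, write $\Omega^x$ for $\Omega_U^x$, and identify it with its binary expansion. It is $x$-random and is the limit of a nondecreasing sequence of rationals $\Omega^x_k$ computed uniformly from $x$.

The following lemma is the usual argument for van Lambalgen's theorem \cite{vL}.

\begin{lemma}\label{lem:vl}
Let $s$ be $w$-random.
\begin{enumerate}
\item Let $v\mapsto\rho_v$ be a $w$-computable map from $2^\omega$ to the probability measures on $2^\omega$. Let $V_n\subseteq2^\omega\times2^\omega$ be uniformly $\Sigma^0_1(w)$ sets whose sections satisfy $\int\rho_v(V_{n,v})\,d\lambda(v)\leq4^{-n}$. Then $\rho_s(V_{n,s})\leq2^{-n}$ for all large $n$.
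\item If $w$ computes $\nu$ and $a$ is $\nu$-random relative to $w\oplus s$, then $s$ is random relative to $w\oplus a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the sets $\{v\mid\rho_v(V_{n,v})>2^{-n}\}$ form a Solovay test relative to $w$. For (2), take $\rho_v=\nu$ and $V_n=\{(v,b)\mid v\in\mathcal U_{2n}^{w\oplus b}\}$. By (1), the sets $V_{n,s}$ for large $n$ form a $\nu$-test relative to $w\oplus s$. So $a$ is outside one of them.
\end{proof}

The next theorem, stated in relativized form, is used only in Section \ref{sec:rate}.

\begin{theorem}[Barmpalias and Lewis-Pye \cite{BLP}]\label{thm:blp}
Let $\alpha$ and $\beta$ be $x$-random, and let them be the limits of nondecreasing $x$-recursive sequences of rationals $\alpha_k$ and $\beta_k$. Then
$$\D(\alpha,\beta)=\lim_k\frac{\alpha-\alpha_k}{\beta-\beta_k}$$
exists, lies in $(0,\infty)$, and is independent of the choice of the sequences.
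\end{theorem}

\section{A uniformization principle for $\Omega$}\label{sec:unif}

Given cofinal sets indexed by a real $u$, we want to choose a member of each so that $\Omega$ does not depend on $u$. This can be done for a set of $u$ of positive measure. The minimization in the proof is that of \cite[Theorem 6.1]{DHMN}, which is applied to a single pointed set in \cite[Section 3]{Yu}.

\begin{theorem}\label{thm:unif}
Let $B\subseteq2^\omega\times2^\omega$ be a set all of whose sections $B_u$ are cofinal, and let $x_0$ be a real. Then there are reals $z\geq_Tx_0$ and $r$, and a closed set $P$ with $\lambda(P)>0$, so that for every $u\in P$ there is some $w_u\in B_u$ with
$$w_u\equiv_Tz\oplus u\quad\text{and}\quad\Omega^{w_u}=r.$$
\end{theorem}
\begin{proof}
By Theorem \ref{thm:martin}, for every $u$ there is a pointed tree $S_u$ with $[S_u]\subseteq B_u$. We may choose $S_u$ measurably, for almost every $u$. Under $\AD$ this is Solovay's uniformization principle (see \cite[Theorem 2.1]{Yu}). In the Borel case the relation between $u$ and $S_u$ is $\boldsymbol\Pi^1_1$, so we may use Kond\^o's theorem and the measurability of $\boldsymbol\Sigma^1_2$ sets.

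By Lusin's theorem, $u\mapsto S_u$ is continuous on a closed set $Q$ of positive measure. Choose $z\geq_Tx_0$ so that $Q$ is $\Pi^0_1(z)$ and this map is $z$-computable on $Q$. After removing $\mathcal U_n^z$ from $Q$ for some large $n$, we may assume that all members of $Q$ are $z$-random.

For $u\in Q$, let $w_u=S_u(z\oplus u)$. Then $w_u\in B_u$ and $w_u\equiv_Tz\oplus u$, and $w_u$ is computed uniformly from $z\oplus u$. So $u\mapsto\Omega^{w_u}$ is lower semicontinuous on $Q$ and attains its minimum $r$ at some $u_0$. The set
$$P=\{u\in Q\mid\Omega^{w_u}=r\}=\{u\in Q\mid\Omega^{w_u}\leq r\}$$
is $\Pi^0_1(z\oplus r)$. Since $r$ is random relative to $z\oplus u_0$, Lemma \ref{lem:vl} shows that $u_0\in P$ is random relative to $z\oplus r$. Hence $P$ is not null.
\end{proof}

We will apply this to functions which do not see the parameter $u$.

\begin{definition}
A degree invariant function $f$ is {\em stable} if, for all $x$ on a cone, $f(x\oplus u)\equiv_Tf(x)$ for $\lambda$-almost every $u$.
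\end{definition}

The following is essentially a case of Kjos-Hanssen's dichotomy \cite[Theorem 1.5]{Liu}.

\begin{lemma}\label{lem:stable}
If $f$ is degree invariant and $f(x)$ is $\nu$-random relative to $x$ on a cone, then $f$ is stable.
\end{lemma}
\begin{proof}
Fix $z$ in the cone. If $u$ is $z$-random, then $u\not\leq_Tf(z\oplus u)$ by Lemma \ref{lem:vl}. So by Theorem \ref{thm:kh} the degree of $f(z\oplus u)$ is almost everywhere constant. By Fubini's theorem, for almost every $v$ the real $x=z\oplus v$ satisfies $f(x\oplus u)\equiv_Tf(x)$ for almost every $u$. So the set of such $x$ is cofinal, and Theorem \ref{thm:martin} applies.
\end{proof}

\section{Noisy copies of $\Omega$}\label{sec:noise}

We view $t\in2^\omega$ as a sequence of columns $t_i(j)=t(\langle i,j\rangle)$, where $\langle i,j\rangle\geq i$. So $t\uh n$ involves only the columns below $n$. We read each column as the binary expansion of a point of $\mathbb R/\mathbb Z$. A dyadic rational is added to a column by changing finitely many digits. For a sequence $\xi$ of dyadic rationals, $t+\xi$ is defined column by column, and $e_i$ denotes the $i$-th unit sequence. Thus adding $e_i/2$ flips the first digit of $t_i$.

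Let
$$p_0(v)=1+\tfrac12\cos2\pi v,\qquad p_1(v)=p_0(v+\tfrac12)=2-p_0(v).$$
For $r\in2^\omega$, let $\mu_r$ be the measure under which the columns are independent and $t_i$ has density $p_{r(i)}$. We need three facts.
\begin{itemize}
\item[(N1)] If $r$ is $w$-random, then $\mu_r$-almost every $t$ is $w$-random. This follows from Lemma \ref{lem:vl}(1), since $\int\mu_v\,d\lambda(v)=\lambda$.
\item[(N2)] Given $t\uh l$, each value of $t(l)$ has $\mu_r$-probability at least $1/4$, since $1/2\leq p_0,p_1\leq3/2$.
\item[(N3)] If $\sum_i\xi_i^2<\infty$, then the image of $\mu_r$ under $t\mapsto t+\xi$ is equivalent to $\mu_r$. This is Kakutani's theorem \cite{Kak}, since $\sqrt{p_0}$ and $\sqrt{p_1}$ are Lipschitz.
\end{itemize}

In probabilities and expectations below, $t$ has law $\mu_r$. For a finite set $I$, let $t^I$ be obtained by resampling the first digits of the columns in $I$ from their conditional law given all the other digits. Then $t^I$ also has law $\mu_r$.

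Let $G:2^\omega\to2^\omega$ be measurable. We keep track of two things: which digits of $t$ determine $G(t)\uh n$, and where a change in $t$ first shows in $G(t)$.

Let $\F_l$ be the algebra generated by $t\uh l$. Let $X_n(t)\in\mathbb R^{2^n}$ be the unit basis vector with index $G(t)\uh n$, and let $M_{n,l}=\E[X_n\mid\F_l]$. For $A\subseteq\omega$, put
$$q_{n,N}(G,A)=\E\Big[\sum_{l\in A,\ l\geq N}\|M_{n,l+1}-M_{n,l}\|^2\ \Big|\ \F_N\Big],$$
where the norm is Euclidean. Let $d_G(t,t^*)$ be the first position at which $G(t)$ and $G(t^*)$ differ, or $\infty$ if they are equal.

\begin{definition}
A sequence $(A_n)_{n\in\omega}$ of subsets of $\omega$ is {\em negligible} for $(r,G)$ if, as $n\to\infty$,
\begin{itemize}
\item[(a)] $\sup_{N\geq n}q_{n,N}(G,A_n)\to0$ $\mu_r$-almost everywhere; and
\item[(b)] $\max_{1\leq m\leq n}\Pb\big(d_G(t,t^{[n,n+m)})\in A_n\big)\to0$.
\end{itemize}
\end{definition}

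\begin{lemma}\label{lem:negl}
Fix $r$ and $G$.
\begin{enumerate}
\item The negligible sequences are closed under termwise subsets and finite unions.
\item There are measures $\tau_n$ on $\omega$, of total mass at most $n+1$, so that $(A_n)$ is negligible whenever $\sum_n\tau_n(A_n)<\infty$.
\item Suppose that $G(t)\in\{H_j(t)\mid j\in\omega\}$ for $\mu_r$-almost every $t$. If $(A_n)$ is negligible for every $(r,H_j)$, then it is negligible for $(r,G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear.

(2) Put $Y_n(A)=\sum_{l\in A}\|M_{n,l+1}-M_{n,l}\|^2$ and
$$\tau_n(A)=\E Y_n(A)+\sum_{m=1}^n\Pb\big(d_G(t,t^{[n,n+m)})\in A\big).$$
Martingale increments are orthogonal, so $\E Y_n(\omega)\leq1$. Suppose that $\sum_n\tau_n(A_n)<\infty$. Then (b) is immediate. For every $\eta>0$, Doob's inequality gives
$$\Pb\Big(\sup_N\E[Y_n(A_n)\mid\F_N]>\eta\Big)\leq\tau_n(A_n)/\eta.$$
So (a) follows from the Borel--Cantelli lemma.

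(3) Condition on $t\uh N$. The increments with $l\geq N$ are the orthogonal projections of $X_n$ onto mutually orthogonal subspaces of $L^2$, and these subspaces do not depend on $G$. So $q_{n,N}(G,A)^{1/2}$ is the norm of a projection of $X_n$. Hence
$$\big|q_{n,N}(G,A)^{1/2}-q_{n,N}(H_j,A)^{1/2}\big|\leq\big(2\,\Pb(G\neq H_j\mid\F_N)\big)^{1/2}.$$
The right side does not depend on $n$ or $A$. By martingale convergence, it tends to $0$ as $N\to\infty$ at almost every $t$ with $G(t)=H_j(t)$. This gives (a).

Let $j(t)$ be the least $j$ with $G(t)=H_j(t)$. It can be approximated in measure by functions of finitely many columns, so $\Pb(j(t)\neq j(t^I))\to0$ as $\min I\to\infty$. For every $j_0$, the probability that $d_G(t,t^I)\in A_n$ is at most
$$\Pb(j(t)>j_0)+\Pb(j(t)\neq j(t^I))+\sum_{j\leq j_0}\Pb\big(d_{H_j}(t,t^I)\in A_n\big).$$
This gives (b).
\end{proof}

For the rest of the section, $f$ is stable and
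$$G_w(t)=f(w\oplus t).$$
The next proposition gives a modulus for $G_w$. The point is that the modulus does not depend on $w$, so $w$ can be chosen to compute it. Liu \cite[Theorem 1.12]{Liu} proves a boundedness theorem of a similar kind for homomorphisms from $\equiv_T$ to eventual equality. Deriving boundedness from a Fubini property is also a theme of Farah and Zapletal \cite{FZ}.

\begin{proposition}\label{prop:bound}
There is a function $h:\omega\to\omega$ so that, for all $w$ on a cone, the sequence $([h(n),\infty))_{n\in\omega}$ is negligible for $(\Omega^w,G_w)$.
\end{proposition}
\begin{proof}
Let $\mathcal I$ consist of those $A\subseteq\omega$ for which there is some $h$ so that, for all $w$ on a cone, $(A\cap[h(n),\infty))_n$ is negligible for $(\Omega^w,G_w)$. By Lemma \ref{lem:negl}(1), $\mathcal I$ is an ideal, and it contains the finite sets. In the Borel case negligibility is a Borel condition on $(A,h,w)$, so $\mathcal I$ is $\boldsymbol\Sigma^1_2$. Thus in both cases $\mathcal I$ has the Baire property. We must show that $\omega\in\mathcal I$.

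Suppose not, and let $J_1<J_2<\cdots$ be given by Theorem \ref{thm:talagrand}. For $u\in2^\omega$, let $j_k(u)\in[2^k,2^{k+1})$ be the number with binary notation $1^\frown(u\uh k)$. Put
$$A^u=\bigcup_kJ_{j_k(u)},\qquad A^u_n=A^u\cap[\min J_{2^n},\infty).$$
No $A^u$ belongs to $\mathcal I$. So for every $u$ the set
$$B_u=\{w\mid(A^u_n)_n\text{ is not negligible for }(\Omega^w,G_w)\}$$
is cofinal. Apply Theorem \ref{thm:unif}, with $x_0$ the base of a cone witnessing stability, to obtain $z$, $r$, $P$ and the reals $w_u$.

Let $H_j(t)=\Phi_j^{G_z(t)}$ if this is a member of $2^\omega$, and $H_j(t)=0^\omega$ otherwise. For every $t$ and almost every $u\in P$,
$$G_{w_u}(t)\equiv_Tf(z\oplus t\oplus u)\equiv_TG_z(t).$$
So by Fubini's theorem, for almost every $u\in P$ we have $G_{w_u}(t)\in\{H_j(t)\mid j\in\omega\}$ for $\mu_r$-almost every $t$.

Any fixed number belongs to $A^u_n$ with $\lambda$-probability at most $2^{-n}$. So if $\tau_n$ are the measures given by Lemma \ref{lem:negl}(2) for $(r,H_j)$, then
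$$\int\sum_n\tau_n(A^u_n)\,d\lambda(u)\leq\sum_n(n+1)2^{-n}<\infty.$$
Hence for almost every $u$, the sequence $(A^u_n)_n$ is negligible for all the pairs $(r,H_j)$. Since $\lambda(P)>0$, Lemma \ref{lem:negl}(3) gives some $u\in P$ for which it is negligible for $(r,G_{w_u})$. But $r=\Omega^{w_u}$ and $w_u\in B_u$, a contradiction.
\end{proof}

For $16^j\leq k<16^{j+1}$, put $m_k=2^j$ and $\varepsilon_k=8^{-j}/2$. Then $k^{1/4}/2<m_k\leq k^{1/4}$, and
\begin{equation}\label{eq:sums}
\sum_k\varepsilon_k^2<\infty,\qquad\sum_k\varepsilon_k/m_k=\infty.
\end{equation}
We now compose large rotations out of small ones, as in Hjorth's theory of turbulence \cite{Hjorth}. A rotation by $\varepsilon$ costs $\varepsilon^2$ in (N3), but it changes a sensitive function with probability of order $\varepsilon$.

\begin{theorem}\label{thm:insens}
Let $f$ be stable. For all $w$ on a cone there is a $w$-recursive sequence of intervals $I_1<I_2<\cdots$ with $|I_k|=m_k$ so that, when $t$ has law $\mu_{\Omega^w}$,
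$$\liminf_k\Pb\big(G_w(t)\neq G_w(t^{I_k})\big)=0.$$
\end{theorem}
\begin{proof}
Take $h$ from Proposition \ref{prop:bound}. We may assume that $h(n)\geq n$. Fix $w\geq_Th$ lying in the cone of that proposition and in a cone witnessing stability. Write $r=\Omega^w$ and $G=G_w$.

Let $\varphi_n(t)$ be the first string whose coordinate in $M_{n,h(n)}(t)$ is maximal. It depends only on $t\uh h(n)$. We first show that for almost every $t$,
\begin{equation}\label{eq:phi}
\varphi_n(t)=G(t)\uh n\quad\text{for all large }n.
\end{equation}
For $N\geq h(n)$ we have $q_{n,N}(G,[h(n),\infty))=1-\|M_{n,N}\|^2$. So by (a), for almost every $t$ and all large $n$, each of the probability vectors $M_{n,N}(t)$ with $N\geq h(n)$ has a coordinate above $9/10$. This coordinate is the same for $N$ and $N+1$, because $M_{n,N}(t)\geq M_{n,N+1}(t)/4$ coordinatewise by (N2). Since $M_{n,N}\to X_n$ almost everywhere as $N\to\infty$, this proves \eqref{eq:phi}.

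Put
$$n_1=1,\quad n_{k+1}=h(h(n_k))+m_k,\quad I_k=[n_k,n_k+m_k),\quad\psi_k=\varphi_{h(n_k)}.$$
Then $n_k\geq m_k$, and $\psi_k$ depends only on the columns below $n_{k+1}$. Let $\Pb_k$ denote probability conditioned on the columns below $n_k$. Define two functions of those columns by
$$\gamma_k=\Pb_k\big(\psi_k(t)\neq\psi_k(t^{I_k})\big),\qquad
\delta_k=\sum_{i\in I_k}\Pb_k\big(\psi_k(t)\neq\psi_k(t+\varepsilon_ke_i)\big).$$
Resampling one digit at a time shows that $\gamma_k\leq\sum_{i\in I_k}\Pb_k(\psi_k(t)\neq\psi_k(t+e_i/2))$. Adding $e_i/2$ amounts to adding $\varepsilon_ke_i$ exactly $1/(2\varepsilon_k)$ times, and the conditional law of each intermediate point is at most $3$ times that of $t$. Hence
\begin{equation}\label{eq:small}
\gamma_k\leq\frac{3}{2\varepsilon_k}\,\delta_k.
\end{equation}

From disjoint groups of digits of a $\lambda$-distributed real $u$, read off independent uniform choices of $b_k\in\{0,1\}$ and $i_k\in I_k$. Put
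$$\xi^u=\sum_kb_k\varepsilon_ke_{i_k}.$$
By (N3) and \eqref{eq:sums}, the map $(t,u)\mapsto(t+\xi^u,u)$ preserves the measure class of $\mu_r\times\lambda$. The intervals $I_k$ are $w$-recursive. So by stability, for almost every $(t,u)$,
$$G(t)\equiv_Tf(w\oplus t\oplus u)\equiv_Tf(w\oplus(t+\xi^u)\oplus u)\equiv_TG(t+\xi^u).$$
Turing degrees are countable. It follows that for almost every $(t,u)$,
\begin{equation}\label{eq:atom}
\lambda\{v\mid G(t+\xi^v)=G(t+\xi^u)\}>0.
\end{equation}

Now choose $(t,u,v)$ with law $\mu_r\times\lambda\times\lambda$. Let $\mathcal G_k$ be generated by the coordinates below $n_k$ of the three sequences $(t_i)_i$, $\xi^u$ and $\xi^v$. The event
$$E_k=\{\psi_k(t+\xi^u)\neq\psi_k(t+\xi^v)\}$$
belongs to $\mathcal G_{k+1}$. Fix all the choices except the bit $b_k$ of $u$. If the two values of this bit give different values of $\psi_k(t+\xi^u)$, then at least one of them gives $E_k$. Averaging over $i_k$ and the remaining columns, and using \eqref{eq:small}, we get
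$$\Pb(E_k\mid\mathcal G_k)\geq\frac{\delta_k(t+\xi^u)}{2m_k}\geq\frac{\varepsilon_k}{3m_k}\,\gamma_k(t+\xi^u).$$

Let $Z=\{t\mid\sum_k\varepsilon_k\gamma_k(t)/m_k=\infty\}$. By L\'evy's conditional Borel--Cantelli lemma, almost surely on the event $t+\xi^u\in Z$, infinitely many $E_k$ occur. Both $t+\xi^u$ and $t+\xi^v$ almost surely satisfy \eqref{eq:phi}. So almost surely on this event $G(t+\xi^u)\neq G(t+\xi^v)$. The event does not depend on $v$, so it is null by \eqref{eq:atom}. By (N3), $\mu_r(Z)=0$.

This implies that $\liminf_k\E\gamma_k=0$. For suppose that $\E\gamma_k\geq2\eta>0$ for all large $k$. Take a set of measure above $1-\eta$ on which $\sum_k\varepsilon_k\gamma_k/m_k$ is bounded. Integrating over this set gives $\sum_k\varepsilon_k/m_k<\infty$, contrary to \eqref{eq:sums}.

Finally, $\Pb(G(t)\neq G(t^{I_k}))$ is at most
$$\E\gamma_k+2\,\Pb\big(\psi_k(t)\neq G(t)\uh h(n_k)\big)+\Pb\big(h(n_k)\leq d_G(t,t^{I_k})<\infty\big).$$
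The second term tends to $0$ by \eqref{eq:phi}, and the third by (b).
\end{proof}

\section{On degree invariant random reals}\label{sec:main}

The following theorem contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:trace}
Let $f$ be degree invariant, and assume either $\ZFC$ and that $f$ is Borel, or $\ZF+\DC+\AD$. If $f(x)$ is $\nu$-random relative to $x$ on a cone, then, on a cone, $x\oplus f(x)$ does not trace $x'$.
\end{theorem}
\begin{proof}
Suppose not. By Theorem \ref{thm:martin}, there is a cone on which $f(x)$ is $\nu$-random relative to $x$ and $x\oplus f(x)$ traces $x'$. In the Borel case, the existence of such a function, measure and cone is a $\Sigma^1_2$ statement. It remains true in a forcing extension satisfying $\MA$, and we work there.

By Lemma \ref{lem:stable}, $f$ is stable. Fix $w$ in the above cone and intervals $I_k$ as in Theorem \ref{thm:insens}. Write $r=\Omega^w$ and $G=G_w$. By (N1) and Lemma \ref{lem:vl}(2),
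\begin{equation}\label{eq:random}
\mu_r\text{-almost every }t\text{ is random relative to }w\oplus G(t).
\end{equation}
We build a Solovay test contradicting this.

The function $k\mapsto r\uh I_k$ is recursive in $w'$, and so in $(w\oplus t)'$ for every $t$. There are only countably many indices for traces. So there are a set $C$ with $\mu_r(C)>0$ and sets $T_k(a,t)\subseteq2^{I_k}$, uniformly r.e.\ in $w\oplus a\oplus t$, so that
$$r\uh I_k\in T_k(G(t),t)\quad\text{for all }t\in C\text{ and }k\geq1.$$
By cutting off the enumeration, we may assume that $|T_k(a,t)|\leq k^3$ for all $a$ and $t$.

Fix $k$ and write $m=m_k$. Let $O(t)$ be the set of the $2^m$ reals which agree with $t$ except possibly at the first digits of the columns in $I_k$. Let $c=\int_0^1p_0\log p_0$. For $\sigma\in2^{I_k}$, put
$$L_\sigma(t)=\sum_{i\in I_k}\big(\log p_{\sigma(i)}(t_i)-c\big),$$
$$\rho_\sigma(t)=2^{-m}\prod_{i\in I_k}p_{\sigma(i)}(t_i)=2^{-m}\exp\big(cm+L_\sigma(t)\big).$$
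The weights $\rho_\sigma$ sum to $1$ over each $O(t)$. For $\sigma=r\uh I_k$ they are the conditional law of $t^{I_k}$ given $t$. Let
$$W^a_\sigma(t)=\sum\big\{\rho_\sigma(t^*)\mid t^*\in O(t),\ \sigma\in T_k(a,t^*),\ L_\sigma(t^*)<0\big\},$$
where the sum is over $t^*$, and let
$$V^a_k=\big\{t\mid\exists\sigma\in T_k(a,t)\ \big(L_\sigma(t)>m^{1/3}\wedge W^a_\sigma(t)>1/m\big)\big\}.$$
The sets $V^a_k$ are uniformly $\Sigma^0_1(w\oplus a)$.

We bound their Lebesgue measure. Fix one of the sets $O=O(t)$, and let $O_\sigma=\{t^*\in O\mid\sigma\in T_k(a,t^*)\}$. The function $W^a_\sigma$ is constant on $O$. If its value exceeds $1/m$, then
$$|O_\sigma|\geq2^m\exp(-cm)/m.$$
On the other hand, at most $2^m\exp(-cm-m^{1/3})$ members of $O$ have $L_\sigma>m^{1/3}$. So each $\sigma$ puts at most $m\exp(-m^{1/3})|O_\sigma|$ members of $O$ into $V^a_k$. Since $\sum_\sigma|O_\sigma|\leq k^3|O|$, we obtain
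$$\lambda(V^a_k)\leq k^3m_k\exp(-m_k^{1/3}).$$
These bounds are summable. So for every $a$, the sets $V^a_k$ form a Solovay test relative to $w\oplus a$.

Next we show that $t$ often belongs to $V_k^{G(t)}$. Let $t$ have law $\mu_r$, and write $\sigma=r\uh I_k$ and $t^*=t^{I_k}$. The vector $(L_\sigma(t),L_\sigma(t^*))$ is a sum of $m$ independent bounded vectors of mean zero. They have a common law, which does not depend on $r$ or $k$. The two coordinates of such a vector are independent and identically distributed given the digits that are not resampled, and they differ with positive probability. So their correlation lies in $[0,1)$. By the central limit theorem,
$$\Pb\big(L_\sigma(t)>m^{1/3}\wedge L_\sigma(t^*)<0\big)\longrightarrow\theta$$
as $k\to\infty$, for some $\theta>0$.

Let $F_k$ be the event that
$$L_\sigma(t)>m^{1/3},\quad L_\sigma(t^*)<0,\quad t,t^*\in C,\quad G(t)=G(t^*).$$
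Approximating $C$ by sets depending on finitely many columns, we see that the probability of the first three conditions tends to $\theta\mu_r(C)$. So by Theorem \ref{thm:insens},
$$\limsup_k\Pb(F_k)\geq\theta\mu_r(C)>0.$$
On $F_k$ we have $\sigma\in T_k(G(t),t)$ and $\sigma\in T_k(G(t),t^*)$. Hence $\Pb(F_k\mid t)\leq W_\sigma^{G(t)}(t)$, and $\Pb(F_k\mid t)>1/m$ implies $t\in V_k^{G(t)}$. Thus
$$\mu_r\{t\mid t\in V_k^{G(t)}\}\geq\Pb(F_k)-1/m_k.$$
So the set of $t$ which belong to $V_k^{G(t)}$ for infinitely many $k$ has positive $\mu_r$-measure. This contradicts \eqref{eq:random}.
\end{proof}

Any positive answer to Question \ref{q:yu} must therefore have weak values.

\begin{corollary}
Let $f$ be degree invariant, with $f(x)$ random relative to $x$ on a cone. Then for all $x$ on a cone, $x\oplus f(x)$ does not have PA degree relative to $x$, and some real random relative to $x\oplus f(x)$ is not $x'$-random.
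\end{corollary}
\begin{proof}
Put $y=x\oplus f(x)$. If $y$ had PA degree relative to $x$, then $y\geq_Tx'$ by Stephan's theorem \cite{Stephan}. Suppose that every $y$-random real is $x'$-random. By Kjos-Hanssen, Miller and Solomon \cite{KMS}, the prefix-free complexities satisfy $K^y\leq K^{x'}+O(1)$. So $K^y(F(k))\leq2\log_2k+O(1)$ for every $F\leq_Tx'$, and $y$ traces $x'$.
\end{proof}

We also see that the failure of degree invariance over pointed sets, proved for $\Omega_U$ in \cite[Proposition 4.2]{Yu}, follows from \eqref{eq:omega} alone.

\begin{corollary}
Let $S$ be a pointed tree, and let $f$ satisfy \eqref{eq:omega} for all $x\in[S]$. Then there are $x\equiv_Ty$ in $[S]$ so that $f(x)\not\equiv_Tf(y)$.
\end{corollary}
\begin{proof}
Otherwise $x\mapsto f(S(S\oplus x))$ is degree invariant and satisfies \eqref{eq:omega} on the cone above $S$, contrary to Theorem \ref{thm:main}.
\end{proof}

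\section{On the rate of convergence}\label{sec:rate}

Although $\Omega^x$ and $\Omega^y$ may have different degrees when $x\equiv_Ty$, both are left-r.e.\ and random relative to $x$. So by Theorem \ref{thm:blp} we may define
$$\partial(x,y)=\D(\Omega^y,\Omega^x)=\lim_k\frac{\Omega^y-\Omega^y_k}{\Omega^x-\Omega^x_k}.$$
This is a Borel {\em cocycle} on Turing equivalence, which means that $\partial(x,y)\partial(y,z)=\partial(x,z)$. A change of universal machine multiplies it by a function of the form $b(y)/b(x)$. We show that no such correction makes it trivial on a cone. The reason is that on noisy copies of $\Omega$ it agrees, up to such a factor, with the Radon--Nikodym derivative of $\mu_r$.

\begin{theorem}\label{thm:dense}
For every pointed tree $S$, the set
$$\{\partial(x,y)\mid x,y\in[S]\wedge x\equiv_Ty\}$$
is dense in $(0,\infty)$.
\end{theorem}
\begin{proof}
Let $w\geq_TS$ and $r=\Omega^w$, and put $x_t=S(w\oplus t)\equiv_Tw\oplus t$. Let $\pi_t$ be the product measure on $2^\omega$ under which the $i$-th digit equals $j$ with probability $p_j(t_i)/2$. It has no atoms, and $d\pi_t(s)\,d\lambda(t)=d\mu_s(t)\,d\lambda(s)$. Put
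$$\alpha(s,t)=\pi_t\{v\mid v<_{\mathrm{lex}}s\},\qquad\alpha_t=\alpha(r,t).$$
The function $\alpha$ is computable, and $\alpha(\cdot,t)$ maps $\pi_t$ to Lebesgue measure. Regard the tests as open subsets of $[0,1]$ and apply Lemma \ref{lem:vl}(1) to the sets $\{(s,t)\mid\alpha(s,t)\in\mathcal U_{2n}^{w\oplus t}\}$. We find that $\alpha_t$ is $x_t$-random for $\mu_r$-almost every $t$. It is also left-r.e.\ relative to $w\oplus t$, uniformly in $t$. So $\beta(t)=\D(\Omega^{x_t},\alpha_t)$ is a measurable function defined almost everywhere.

Let $t^*$ be obtained from $t$ by adding dyadic rationals to columns below some $N$. On the cylinder of $r\uh N$ we have $\pi_{t^*}=R\,\pi_t$, where
$$R=\prod_{i<N}\frac{p_{r(i)}(t^*_i)}{p_{r(i)}(t_i)}.$$
Hence $\alpha_{t^*}=R\alpha_t+q$, where $R$ and $q$ are $t$-recursive reals. So if $\beta$ is defined at both points, then $\D(\alpha_{t^*},\alpha_t)=R$ and
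$$\partial(x_t,x_{t^*})=R\,\beta(t^*)/\beta(t).$$

Fix $a\in\mathbb R$ and $\eta>0$. Choose a set $C$ of positive $\mu_r$-measure on which $\log\beta$ varies by less than $\eta$. Choose an integer $m>|a|$, a dyadic rational $d$ and a nonempty open arc $J$ so that
$$\Big|\log\frac{p_0(v+d)}{p_0(v)}-\frac am\Big|<\frac\eta m\quad\text{for all }v\in J.$$
Let $t^*$ be obtained by adding $d$ to each column in $[n,n+m)$. Let $E_n$ be the event that $t_i+r(i)/2\in J$ for all these columns. On $E_n$ we have $|\log R-a|<\eta$, and $\mu_r(E_n)$ is a positive constant $\theta$ independent of $n$. The law of $t^*$ is at most $3^m\mu_r$. So if $C_0$ is clopen and $n$ is large, then
$$\Pb(E_n\wedge t\in C\wedge t^*\in C)\geq\theta\mu_r(C_0)-(1+3^m)\mu_r(C\triangle C_0).$$
This is positive when $C_0$ approximates $C$ well enough. For any such pair, $|\log\partial(x_t,x_{t^*})-a|<2\eta$.
\end{proof}

\begin{corollary}
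Let $b:2^\omega\to(0,\infty)$ be Borel, or arbitrary under $\ZF+\DC+\AD$. On every cone, the values $\partial(x,y)b(y)/b(x)$ for $x\equiv_Ty$ are dense in $(0,\infty)$.
\end{corollary}
\begin{proof}
Given $\eta>0$, divide the cone into countably many sets on each of which $\log b$ varies by less than $\eta$. One of them is cofinal, and so has a pointed subset. Apply Theorem \ref{thm:dense} to that subset, and let $\eta$ tend to $0$.
\end{proof}

\end{document}
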